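\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\LL}{\mathscr L}
\newcommand{\Sch}{\mathscr S}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Boltzmann operators as fractional Landau operators]
{The linearized Boltzmann operator as a fractional power of the Landau operator for general molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Morimoto, Pravda-Starov and Xu proved that, for Maxwellian molecules in dimension three, the linearized non-cutoff Boltzmann operator is a fractional power of the linearized Landau operator, up to a bounded isomorphism. We give a necessary and sufficient condition for a cross section $|v-v_*|^\gamma b(\theta)$ to have this property. Under the usual angular singularity of order $s$, in any dimension $d\ge2$, it holds exactly when $\gamma>-d-2s$ and the Landau operator has kinetic exponent $\gamma/s$. This follows from a general ellipticity theorem, which for $d\ge 3$ also gives sharp coercive estimates for arbitrary angular kernels, with constants independent of the kernel. For Maxwellian molecules and the model angular kernel we find the two best constants in the comparison.
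\end{abstract}

\maketitle

\section{Introduction}

The density $F(t,x,v)$ of a dilute gas in dimension $d\ge2$ is governed by the Boltzmann equation $\partial_tF+v\cdot\nabla_xF=Q_B(F,F)$, where
$$Q_B(G,F)=\int_{\R^d}\int_{\Sph}B(r,\theta)\,(G'_*F'-G_*F)\,d\sigma\,dv_* .$$
Stars and primes indicate evaluation at $v_*$ and at
$$v'=\frac{v+v_*}2+\frac r2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac r2\sigma .$$
Here $r=|v-v_*|$ is the relative speed, and the deviation angle $\theta$ is given by $r\cos\theta=(v-v_*)\cdot\sigma$. After symmetrization, the cross section $B\ge0$ is supported in $0<\theta\le\pi/2$. The standard model is
\begin{equation}\label{prod}
B(r,\theta)=r^\gamma b(\theta),
\end{equation}
with $b$ integrable away from $0$ and, for some $0<s<1$,
\begin{equation}\label{sing}
(\sin\theta)^{d-2}b(\theta)\approx\theta^{-1-2s}\quad\text{near }\theta=0 .
\end{equation}
We write $A\lesssim A'$ for $A\le CA'$, and $A\approx A'$ when both $A\lesssim A'$ and $A'\lesssim A$. In $\R^3$, a repulsive potential $\rho^{-1/s}$ gives $\gamma=1-4s$. The molecules are called Maxwellian when $\gamma=0$. When grazing collisions dominate, $Q_B$ is replaced by the Landau operator with a kinetic factor $\Psi\ge0$,
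$$Q_L(G,F)=\nabla_v\cdot\int_{\R^d}\Psi(r)\big(r^2\mathrm{Id}-(v-v_*)\otimes(v-v_*)\big)\big(G_*\nabla F-(\nabla G)_*F\big)dv_* .$$

Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Substituting $F=\mu+\mu^{1/2}f$ produces the linearized operators $\LL_B$ and $\LL_L$, which act in $L^2(\R^d_v)$. We define them on the Schwartz space $\Sch$ through their Dirichlet forms: with $h=\mu^{-1/2}f$,
\begin{align}
D_B(f)=(\LL_Bf,f)&=\frac14\iiint B\,|h'+h'_*-h-h_*|^2\mu\mu_*\,d\sigma\,dv_*dv,\label{DB}\\
D_L(f)=(\LL_Lf,f)&=\frac12\iint\Psi(r)\,\big|(v-v_*)\wedge(\nabla h-(\nabla h)_*)\big|^2\mu\mu_*\,dv_*dv.\label{DL}
\end{align}
Both vanish on $\NN=\mathrm{Span}\{1,v_1,\dots,v_d,|v|^2\}\mu^{1/2}$. We denote by $\PP$ the orthogonal projection onto $\NN$, by $\LL_M$ the Landau operator with $\Psi=1$, and by $\HH=-\Delta_v+|v|^2/4$ the harmonic oscillator.

Sharp norms for $D_L$ go back to \cite{DL,Guo}. For $D_B$ under \eqref{prod}--\eqref{sing} they were found in \cite{AMUXY,GS}, after \cite{MS}. Lerner, Morimoto, Pravda-Starov and Xu \cite[Theorems 2.2 and 2.3]{LMPX} then proved that, for $d=3$ and $\gamma=0$,
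\begin{equation}\label{old}
\LL_B=A\,\LL_M^s
\end{equation}
with $A$ a bounded isomorphism. Their proof estimates the explicit eigenvalues of Wang Chang and Uhlenbeck, which are not available when $\gamma\ne0$. For $\gamma>-3$ they deduced weighted coercive estimates.

Later work has refined these estimates. For $d=3$ and $\gamma>-3$, Alexandre, H\'erau and Li \cite{AHL} wrote $\LL_B$ as a pseudodifferential operator with symbol of size $\jp v^\gamma(1+|v|^2+|\xi|^2+|v\wedge\xi|^2)^s$ plus a remainder, and obtained sharp $L^2$ lower bounds up to an error term. Deng \cite{Deng} developed this calculus on weighted Sobolev spaces, and He \cite{He} proved sharp bounds for $Q_B$ and $Q_L$. Coercive estimates that are uniform along particular families of kernels in dimension three are known for the removal of the cutoff \cite{HZ1}, for the Rutherford cross section \cite{HZ2}, for the grazing limit \cite{DHYZ}, and for the limit $s\to1$ in the range $\gamma>-3-2s$ \cite{YZ}. For $d=3$ and the kernels \eqref{sing}, a comparison of $D_B$ with the form of a fractional Landau operator could be obtained from these norms by interpolation. We know of no operator identity like \eqref{old} for $\gamma\neq0$, of no converse, and of no sharp estimate for an arbitrary angular kernel.

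In this paper we prove that
$$\LL_B=A\,\LL_L^s,\qquad \Psi(r)\approx r^{\gamma/s}\ \text{ for large } r,$$
for all $d\ge2$ and $\gamma>-d-2s$, and that neither the exponent $\gamma/s$ nor the range of $\gamma$ can be changed (Theorem~\ref{power}). This is a consequence of a general result (Theorem~\ref{general}), which needs no product structure and, for $d\ge3$, no assumption on the shape of the angular kernel. It also gives the growth of the eigenvalues (Theorem~\ref{eigen}) and coercive estimates that are uniform over all angular kernels (Theorem~\ref{coercive}). Theorem~\ref{best} gives best constants.

The proof views both operators as compressions of multipliers on the sphere of relative velocities. This two-particle picture is classical, and it is central to the recent work on the Fisher information \cite{GuS,ISV}. Gaussian wave packets factorize in the two-particle variables, so the matrix of the operator between wave packets is almost diagonal, whatever the cross section. A Gaussian factor of this kind appears in Karlin's computation of the Bargmann kernel for hard spheres \cite{Kar}. The lower bound comes from a duality argument, which reduces every cross section to one fixed Landau operator.

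\section{Statements of the main results}

We use the orthogonal coordinates
$$x=\frac{v+v_*}{\sqrt2},\qquad y=\frac{v-v_*}{\sqrt2},\qquad r=\sqrt2\,|y|,$$
and the map $Jf=2^{-1/2}(f\otimes\mu^{1/2}+\mu^{1/2}\otimes f)$ from $L^2(\R^d)$ to $L^2(\R^{2d})$. Let $T$ be the operator $-\Delta_{\Sph}$ acting in the variable $y$. Its eigenvalues are $\tau_k=k(k+d-2)$, and we call $\pi_k$ its spectral projections. Let $P_k$ be the Legendre polynomials of dimension $d$, normalized by $P_k(1)=1$.

The \emph{profile} of a Boltzmann or Landau operator is, respectively,
$$p(r,\lambda)=\int_{\Sph}B(r,\theta)\min(1,\lambda\theta^2)\,d\sigma\qquad\text{or}\qquad p(r,\lambda)=\Psi(r)\lambda .$$
In both cases
\begin{equation}\label{conc}
p(r,t\lambda)\le\max(1,t)\,p(r,\lambda),\qquad t,\lambda>0 .
\end{equation}
For $d=2$, and only then, we assume throughout that
\begin{equation}\label{res}
p(r,k^2)\le K_0\int_{\mathbb S^1}B(r,\theta)(1-\cos k\theta)\,d\sigma,\qquad r>0,\quad k=2,4,6,\dots,
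\end{equation}
and we let all constants depend on $K_0$. This holds under \eqref{prod}--\eqref{sing}, since the angles $\theta\le1/k$ already contribute $r^\gamma k^{2s}$. Some such condition is needed in the plane, see Section~\ref{maxw}. Our starting point is the following elementary representation.

\begin{proposition}\label{lift}
For $D=D_B$ or $D=D_L$, and $f\in\Sch$,
$$D(f)=\sum_{k=2,4,\dots}\iint\beta_k(r)\,|\pi_kJf|^2\,dx\,dy,$$
where $\beta_k(r)=\int_{\Sph}B(r,\theta)(1-P_k(\cos\theta))d\sigma$ or $\beta_k(r)=4\Psi(r)\tau_k$, respectively. Moreover $\beta_k(r)\approx p(r,\tau_k)$ for these $k$, with constants depending only on $d$.
\end{proposition}

For $X=(v,\xi)\in\R^{2d}$ define the wave packet and the wave packet transform
$$\varphi_X(w)=e^{i\xi\cdot w}\mu^{1/2}(w-v),\qquad Wf(X)=(2\pi)^{-d/2}(f,\varphi_X).$$
A measurable weight $M>0$ on $\R^{2d}$ is \emph{temperate} if $M(X)\le C\jp{X-Y}^{C}M(Y)$ for some $C$. We then set
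$$\|f\|_M=\|M\,Wf\|_{L^2(\R^{2d})},\qquad H(M)=\{f\in\Sch':\|f\|_M<\infty\}.$$
These are the usual weighted Sobolev spaces of phase space (Section~\ref{wave}). A norm without subscript is the $L^2$ norm. The basic temperate weight is
$$a(v,\xi)=1+|\xi|^2+\frac{|v|^2}4+|v\wedge\xi|^2 .$$
We consider profiles that satisfy, for some $R,K,N\ge1$ and all $\lambda\ge1$,
\begin{gather}
0<p(r,\lambda)\le K\jp{r-r'}^Np(r',\lambda)<\infty\qquad\text{for } r,r'\ge R,\label{H1}\\
\int_0^Rp(r,r^2\lambda)\,r^{d-1}dr\le Kp(R,\lambda).\label{H2}
\end{gather}
The first condition asks for slow variation in the speed, and the second says that slow collisions do not dominate. By \eqref{conc} and \eqref{H1}, the weight
$$m(v,\xi)=p\big(R+|v|,a(v,\xi)\big)$$
is temperate.

\begin{theorem}\label{general}
Let $\LL$ be a linearized Boltzmann or Landau operator satisfying \eqref{H1} and \eqref{H2}, and let $S=\LL+m(0)\PP$.
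\begin{itemize}
\item[(a)] $\LL$ maps $\Sch$ into itself and is essentially self-adjoint on $\Sch$. Its closure, still denoted by $\LL$, has domain $H(1+m)$ and kernel $\NN$.
\item[(b)] For every temperate weight $M$, $S$ extends to an isomorphism from $H(Mm)$ onto $H(M)$.
\item[(c)] If $F>0$ is non-decreasing on $(0,\infty)$ and $F(\lambda)/\lambda$ is non-increasing, then
$$\|F(S)f\|\approx\|f\|_{F(m)},\qquad f\in L^2,$$
the two sides being finite or infinite together.
\end{itemize}
All constants depend only on $d,R,K,N$ and, in \textup{(b)}, on the temperance constant of $M$.
\end{theorem}

With the convention $F(0)=0$, part (c) gives
\begin{equation}\label{FL}
\|F(\LL)f\|\approx\|(1-\PP)f\|_{F(m)} .
\end{equation}
An example without product structure is the screened Coulomb kernel $B=r(\eps^2+r^2\theta^2)^{-2}$ in $\R^3$. It satisfies \eqref{H1} and \eqref{H2} with $R=1$, uniformly in $\eps>0$, because $B(r,\theta)\le\max(r/r',r'/r)^3B(r',\theta)$ and $p(r,r^2\lambda)\lesssim r^{-1}p(1,\lambda)$ for $r\le1$.

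From now on $B=r^\gamma b(\theta)$, where $b\ge0$ is any function with $0<\int_{\Sph}\theta^2b\,d\sigma<\infty$. We set
$$\phi_b(\lambda)=\int_{\Sph}\min(1,\lambda\theta^2)\,b(\theta)\,d\sigma .$$
Under \eqref{sing} one has $\phi_b(\lambda)\approx\lambda^s$ for $\lambda\ge1$. The following characterization is our main result.

\begin{theorem}\label{power}
Let $d\ge2$, $0<s<1$ and $\gamma,\kappa\in\R$. Suppose that $r^{d+1}\Psi(r)$ is locally integrable on $[0,\infty)$ and that $\Psi(r)\approx r^\kappa$ for large $r$. The following are equivalent.
\begin{itemize}
\item[(i)] $\kappa=\gamma/s$, $\ \gamma>-d-2s$, and $\phi_b(\lambda)\approx\lambda^s$ for $\lambda\ge1$.
\item[(ii)] $\LL_B$ maps $\Sch$ into $L^2$ and is essentially self-adjoint, and there is a bounded isomorphism $A$ of $L^2(\R^d)$ such that, with equality of domains,
$$\LL_B=A\,\LL_L^s .$$
\item[(iii)] $D_B(f)\approx\|\LL_L^{s/2}f\|^2$ for $f\in\Sch$.
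\end{itemize}
\end{theorem}

One can always take $\Psi=\jp r^{\gamma/s}$. The pure power $\Psi=r^{\gamma/s}$ is allowed when $\gamma>-s(d+2)$, which includes all the inverse power potentials in $\R^3$. For these $\kappa=1/s-4$, which tends to the Coulomb value $-3$ as $s\to1$. For $\gamma\ne0$ we do not claim that $A$ is self-adjoint; positivity is expressed by (iii).

The comparison of eigenvalues in \cite[Theorem 2.2]{LMPX} extends as follows.

\begin{theorem}\label{eigen}
Assume \textup{(i)} and $\gamma+2s>0$. Then $\LL_B$ and $\LL_L$ have compact resolvent, and their positive eigenvalues, in increasing order and with multiplicity, satisfy
$$\lambda_j(\LL_B)\approx\lambda_j(\LL_L)^s\approx
\begin{cases}
j^{2s/d}&\text{if }\gamma>2s/d,\\
\big(j/\log(1+j)\big)^{2s/d}&\text{if }\gamma=2s/d,\\
j^{(\gamma+2s)/(d+1)}&\text{if }\gamma<2s/d.
\end{cases}$$
\end{theorem}

For a general angular kernel, $\phi_b$ takes the place of the power $\lambda^s$.

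\begin{theorem}\label{coercive}
Let $\gamma>-d$. For every $b$ and every $f\in\Sch$, with $g=(1-\PP)f$,
\begin{align*}
(\LL_Bf,f)&\approx\big\|\phi_b(\HH)^{1/2}\jp v^{\gamma/2}g\big\|^2+\big\|\phi_b(-\Delta_{\Sph})^{1/2}\jp v^{\gamma/2}g\big\|^2,\\
\|\LL_Bf\|&\approx\big\|\phi_b(\HH)\jp v^{\gamma}g\big\|+\big\|\phi_b(-\Delta_{\Sph})\jp v^{\gamma}g\big\| .
\end{align*}
If $\gamma=0$, then $\LL_B=A\,\phi_b(\LL_M)$, where $A$ is a function of $\HH$ and $\Delta_{\Sph}$ with $A\approx\mathrm{Id}$. For $d\ge3$ the constants depend only on $d$ and $\gamma$, and not on $b$.
\end{theorem}

This covers cutoff kernels, logarithmic singularities and every grazing family at once. For example, truncating \eqref{sing} at $\theta=\eps$ gives $\phi_b(\lambda)\approx\min(\lambda,\eps^{-2})^s$ for $\lambda\ge1$, which is the multiplier found in \cite{HZ1}.

Best constants require a choice of kernel. Let $H_t(\theta)$ be the heat kernel of $\Sph$, and set, for $0<\theta\le\pi/2$,
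$$b_s(\theta)=\frac{4^ss}{\Gamma(1-s)}\int_0^\infty\big(H_t(\theta)+H_t(\pi-\theta)\big)\frac{dt}{t^{1+s}} .$$
By the Gaussian bounds for $H_t$, this kernel satisfies \eqref{sing}. It gives $\beta_k(r)=r^\gamma(4\tau_k)^s$ for even $k$. Such subordinate kernels are also used in \cite{ISV}.

\begin{theorem}\label{best}
Let $B=r^\gamma b_s$ and $\Psi=r^{\gamma/s}$, with $\gamma>-s(d+2)$. Then $D_B(f)\le\|\LL_L^{s/2}f\|^2$ on $\Sch$, and the constant $1$ cannot be lowered. If $\gamma=0$, then
$$\Big(\frac{d-1}{2d}\Big)^{1-s}\LL_M^s\le\LL_B\le\LL_M^s ,$$
with equality on the left for the heat flux $v_1(|v|^2-d-2)\mu^{1/2}$.
\end{theorem}

Thus in dimension three the optimal bounds in \eqref{old} for the kernel $b_s$ are $3^{s-1}\le A\le1$. We have not determined the best lower constant for $\gamma\ne0$.

\section{Proof of the main results}

\subsection{Proof of Proposition~\ref{lift}}
We have $(h+h_*)(\mu\mu_*)^{1/2}=\sqrt2\,Jf$. A collision preserves $x$, $|y|$ and $\mu\mu_*$, and it moves $y/|y|$ to $\sigma$. Hence
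$$D_B(f)=\frac12\iiint B\,\big|Jf(x,|y|\sigma)-Jf(x,y)\big|^2d\sigma\,dx\,dy .$$
The Funk--Hecke formula gives the stated expansion for bounded $B$, and monotone convergence gives it in general. Since $(v-v_*)\wedge(\nabla_v-\nabla_{v_*})=2y\wedge\nabla_y$, we also have
$$D_L(f)=4\iint\Psi\,|y\wedge\nabla_yJf|^2dx\,dy=4\,\|\Psi^{1/2}T^{1/2}Jf\|^2 .$$
Odd $k$ do not contribute, because $Jf$ is even in $y$. The comparison with $p$ follows from Lemma~\ref{leg} when $d\ge3$, and from \eqref{res} when $d=2$. \qed

\subsection{Proof of Theorem~\ref{general}}
The hypotheses are invariant under multiplication of $p$ by a constant, so we assume that $m(0)=p(R,1)=1$. Then $m$ and $1/m$ are bounded by a fixed power of $\jp X$. For a non-negative function $q(r,\lambda)$ we set
$$E_q(G)=\sum_{k\ge1}\int_{\R^d}q(r,\tau_k)|\pi_kG(y)|^2dy,\qquad D_q(f)=\int_{\R^d}E_q\big(Jf(x,\cdot)\big)dx,$$
and we use the same letters for the associated sesquilinear forms. By Proposition~\ref{lift}, the Dirichlet form $D$ of $\LL$ is of this type, with a multiplier comparable to $p$ at the even integers $k$.

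\subsubsection{Upper bounds}
The identity $|w-v|^2+|w_*|^2=|x-v/\sqrt2|^2+|y-v/\sqrt2|^2$, where $x,y$ are the coordinates of the pair $(w,w_*)$, shows that
\begin{equation}\label{fact}
J\varphi_X=\varphi_{X/\sqrt2}(x)\,G_X(y),\qquad G_X(y)=2^{-1/2}\big(\varphi_{X/\sqrt2}(y)+\varphi_{X/\sqrt2}(-y)\big).
\end{equation}
In particular $D_q(\varphi_X)=E_q(G_X)$.

\begin{lemma}\label{upper}
Suppose that $E_q(G_X)\lesssim M(X)^2$ with $M$ temperate. Then there is a symmetric operator $L_q:\Sch\to\Sch$ such that $(L_qf,g)=D_q(f,g)$, and
$$|(L_q\varphi_Y,\varphi_X)|\lesssim M(X)M(Y)e^{-|X-Y|^2/16},\qquad D_q(f)\lesssim\|f\|_M^2 .$$
\end{lemma}

\begin{proof}
By \eqref{fact},
$$D_q(\varphi_Y,\varphi_X)=(\varphi_{Y/\sqrt2},\varphi_{X/\sqrt2})\,E_q(G_Y,G_X).$$
The Gaussian bound follows from \eqref{overlap} and the Cauchy--Schwarz inequality for $E_q$. For $f\in\Sch$ we have $f=(2\pi)^{-d/2}\int Wf(X)\varphi_XdX$ with $Wf$ rapidly decreasing. The form $D_q$ is closed, and $D_q(\varphi_X)$ grows at most polynomially. Hence $D_q(f)$ is finite and
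$$D_q(f,g)=(2\pi)^{-d}\iint D_q(\varphi_Y,\varphi_X)\,Wf(Y)\,\overline{Wg(X)}\,dX\,dY .$$
So $L_q=W^*\mathcal KW$, where $\mathcal K$ has kernel $(2\pi)^{-d}D_q(\varphi_Y,\varphi_X)$. This operator preserves $\Sch$ by \eqref{schur}. Schur's test gives the bound on $D_q(f)$.
\end{proof}

We apply this lemma to $p$ and to the dual multiplier
$$p^\sharp(r,\lambda)=\one_{r\ge R}\,\frac{\lambda^2}{p(r,\lambda)} .$$

\begin{lemma}\label{diag}
We have $E_p(G_X)\lesssim m(X)$ and $E_{p^\sharp}(G_X)\lesssim a(X)^2/m(X)$.
\end{lemma}

\begin{proof}
It suffices to estimate $E_q(g)$ for $g=\varphi_{X/\sqrt2}$, since $E_q(G_X)\le2E_q(g)$. The function $g$ is the product of $e^{\zeta\cdot y}$, where $\zeta=(v/2+i\xi)/\sqrt2$, and a radial function. Therefore
\begin{equation}\label{Tg}
y\wedge\nabla g=(y\wedge\zeta)g,\qquad Tg=\Big((d-1)\,y\cdot\zeta-\sum_{j<k}(y_j\zeta_k-y_k\zeta_j)^2\Big)g .
\end{equation}
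Write $y=v/\sqrt2+w$ and $a=a(X)$. Then $|g|^2=\mu(w)$ and $y\wedge\zeta=\frac i2v\wedge\xi+w\wedge\zeta$. It follows that
$$|Tg|\lesssim a\jp w^2|g|,\qquad \jp{r-R-|v|}\lesssim\jp w .$$
By \eqref{conc} and \eqref{H1}, both $q=p$ and $q=p^\sharp$ satisfy
$$q(r,\lambda)\le K\jp{r-R-|v|}^N\Big(1+\frac{\lambda^2}{a^2}\Big)\,q(R+|v|,a),\qquad r\ge R,\quad\lambda\ge1 .$$
The region $r\ge R$ thus contributes at most
$$K\,q(R+|v|,a)\int\jp{r-R-|v|}^N\big(|g|^2+a^{-2}|Tg|^2\big)dy\lesssim q(R+|v|,a).$$
This proves the claim for $p^\sharp$.

For $r\le R$ we have $|g|^2\lesssim e^{-|v|^2/8}$ and $|y\wedge\nabla g|^2\lesssim r^2a|g|^2$. Also $p(r,\lambda)\le(1+\lambda/(r^2a))\,p(r,r^2a)$. By \eqref{H2} and \eqref{H1}, this region contributes to $E_p(g)$ at most a constant times
$$e^{-|v|^2/8}\int_0^Rp(r,r^2a)r^{d-1}dr\le Ke^{-|v|^2/8}p(R,a)\lesssim m(X).$$
\end{proof}

\subsubsection{A reference operator}
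Let $\LL_0$ be the Landau operator with $\Psi=\frac14\one_{r\ge R}$, and let $D_0$ be its form. Thus $D_0=D_q$ with $q=\one_{r\ge R}\lambda$. The next lemma is the classical coercivity of the Landau operator \cite{DL,Guo}. We include a proof because $\Psi$ vanishes on an interval.

\begin{lemma}\label{reference}
For $f\in\Sch\cap\NN^\perp$ we have $D_0(f)\gtrsim\|f\|^2_{\sqrt a}$, with a constant depending only on $d$ and $R$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the Hilbert space of vector fields with $\|V\|_{\mathcal V}^2=\int(|V|^2+|v\wedge V|^2)\mu<\infty$. By \eqref{DL}, $8D_0(f)=Q(\nabla h)$, where
$$Q(V)=\iint_{r\ge R}|(v-v_*)\wedge(V-V_*)|^2\mu\mu_*\,dv\,dv_* .$$
We expand the square. The diagonal terms equal $2\int q_v(V(v))\mu\,dv$, with
$$q_v(\eta)=\int_{r\ge R}|(v-v_*)\wedge\eta|^2\mu_*dv_* .$$
This form is positive definite and continuous in $v$. It differs from $|v\wedge\eta|^2+(d-1)|\eta|^2$ by $o(1)|\eta|^2$ as $|v|\to\infty$. So the diagonal terms are comparable to $\|V\|^2_{\mathcal V}$. The cross term has a kernel in $L^2(\mu\mu_*)$, hence it is compact on $\mathcal V$. Since $Q\ge0$, we obtain
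$$Q(V)\gtrsim\operatorname{dist}_{\mathcal V}(V,\ker Q)^2 .$$

If $Q(V)=0$, then $V(v)-V(v_*)$ is a multiple of $v-v_*$ for almost all pairs with $r>R$. This property is preserved by mollification, so we first take $V$ continuous. Consider a non-degenerate triangle $v_1,v_2,v$ with sides longer than $R$. Summing the increments of $V$ around it shows that the three multiples coincide. Hence $V(v)=V_0+cv$, with $c$ scalar, outside the balls of radius $R$ about $v_1$ and $v_2$. A second pair of points, far from the first, shows that this holds everywhere. Thus $\ker Q$ consists of the fields $\nabla(\mu^{-1/2}g)$ with $g\in\NN$.

Finally, $\|\nabla h\|_{\mathcal V}^2=((\HH-\frac d2-\Delta_{\Sph})f,f)$. The operator here is non-negative, preserves $\NN$, and is at least $1$ on $\NN^\perp$. For $f\perp\NN$ the distance above therefore equals $\|\nabla h\|_{\mathcal V}$, and \eqref{wick} gives $\|\nabla h\|_{\mathcal V}\gtrsim\|f\|_{\sqrt a}$.
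\end{proof}

The operator $\LL_0$ satisfies \eqref{H1} and \eqref{H2}, with weight $a/4$. By Lemmas~\ref{upper}, \ref{diag}, \ref{reference} and by \eqref{proj}, the inversion Lemma~\ref{inverse} applies to $\LL_0+\PP$. So $\LL_0+\PP$ is a bijection of $\Sch$, and for every temperate $M$,
\begin{equation}\label{L0}
\|(\LL_0+\PP)u\|_M\approx\|u\|_{Ma} .
\end{equation}

\subsubsection{The lower bound}
Let $f\in\Sch\cap\NN^\perp$, and set
$$g=W^*mWf\in\Sch,\qquad u=(\LL_0+\PP)^{-1}g\in\Sch .$$
We have $\one_{r\ge R}\lambda=(p\,p^\sharp)^{1/2}$. Since $\PP f=0$, the Cauchy--Schwarz inequality gives
$$\|f\|^2_{\sqrt m}=(f,g)=D_0(f,u)\le D_p(f)^{1/2}D_{p^\sharp}(u)^{1/2}.$$
By Lemmas~\ref{upper} and \ref{diag}, then by \eqref{L0} with $M=m^{-1/2}$, and then by \eqref{schur} for $WW^*$,
$$D_{p^\sharp}(u)^{1/2}\lesssim\|u\|_{a/\sqrt m}\lesssim\|g\|_{1/\sqrt m}=\|m^{-1/2}WW^*mWf\|\lesssim\|f\|_{\sqrt m}.$$
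Hence $\|f\|^2_{\sqrt m}\lesssim D_p(f)\approx D(f)$. We also have $\LL\PP=0$ and $\|\PP f\|_{\sqrt m}\lesssim\|\PP f\|$. Therefore
\begin{equation}\label{coer}
(Sf,f)\gtrsim\|f\|^2_{\sqrt m},\qquad f\in\Sch .
\end{equation}

\subsubsection{End of the proof}
By Lemmas~\ref{upper} and \ref{diag}, \eqref{proj} and \eqref{coer}, Lemma~\ref{inverse} applies to $S$ with the weight $m$. This proves (b). It also applies to $\LL+1\ge\frac12(S+1)$ with the weight $1+m$. So $\LL+1$ maps $\Sch$ onto itself and $\|(\LL+1)f\|\approx\|f\|_{1+m}$. This gives essential self-adjointness and the domain. On that domain $\|Sf\|\approx\|mWf\|$, so $S$ is injective, and (a) follows.

For (c) we use real interpolation. For $t>0$ and $f\in L^2$, the spectral theorem gives
\begin{align*}
\Big(\frac{tS^2}{1+tS^2}f,f\Big)&=\inf_{g\in H(1+m)}\big(\|f-g\|^2+t\|Sg\|^2\big),\\
\int\frac{tm^2}{1+tm^2}|Wf|^2dX&=\inf_{(1+m)U\in L^2}\big(\|Wf-U\|^2+t\|mU\|^2\big).
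\end{align*}
The two infima are comparable, uniformly in $t$. Indeed, given $g$ we take $U=Wg$. Given $U$ we take $g=W^*U$, so that $\|f-g\|\le\|Wf-U\|$ and $\|Sg\|\lesssim\|mWW^*U\|\lesssim\|mU\|$.

The function $z\mapsto F(\sqrt z)^2$ is non-decreasing, and its quotient by $z$ is non-increasing. Up to absolute constants, such a function has the form
$$c_0+c_1z+\int_0^\infty\frac{tz}{1+tz}\,d\rho(t),$$
with $c_0,c_1\ge0$ and $\rho$ a positive measure \cite[Section 5.4]{BL}. Integrating the previous comparison against $\rho$ proves (c). \qed

\subsection{Proof of Theorem~\ref{power}}
The Landau operator satisfies \eqref{H1} and \eqref{H2} for $R$ large, with $m_L\approx\jp v^\kappa a$.

\emph{(i) implies (ii).} Since $\phi_b(\lambda)\lesssim\lambda$, we have $\phi_b(\lambda)\lesssim\lambda^s$ for all $\lambda>0$. Hence
$$\int_0^1r^\gamma\phi_b(r^2\lambda)r^{d-1}dr\lesssim\lambda^s\int_0^1r^{\gamma+2s+d-1}dr\lesssim\phi_b(\lambda),\qquad\lambda\ge1 .$$
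So Theorem~\ref{general} applies to $\LL_B$, with $m_B\approx\jp v^\gamma a^s\approx m_L^s$. Let $S_B$ and $S_L$ be the corresponding operators $S$. By part (c), $S_B$ and $S_L^s$ have the same domain, and $\|S_Bf\|\approx\|S_L^sf\|$ on it. Both are self-adjoint and injective, so both have dense range. The map $S_L^sf\mapsto S_Bf$ therefore extends to an isomorphism $A$ of $L^2$, and
$$\LL_B=S_B(1-\PP)=AS_L^s(1-\PP)=A\LL_L^s .$$

\emph{(ii) implies (iii).} We have $\|\LL_Bf\|\approx\|\LL_L^sf\|$ on the common domain, and the square root is operator monotone.

\emph{(iii) implies (i).} By (iii), $D_B$ is finite on $\Sch$. For $f=v_1v_2\mu^{1/2}$, the number $D_B(f)$ is a positive multiple of $\int_0^\infty r^{\gamma+d+3}e^{-r^2/4}dr$. Hence $\gamma>-d-4$.

Split $D_B=D^++D^-$ according to $r\ge1$ or $r<1$. Since $G_X$ is even, $|\nabla G_X(y)|\lesssim|y|\jp X^2e^{-|v|^2/16}$ for $r<1$. Using $\phi_b(\lambda)\lesssim\lambda$ we get
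$$D^-(\varphi_X)\lesssim\int_{r<1}r^\gamma|y\wedge\nabla G_X|^2dy\lesssim\jp X^4e^{-|v|^2/8}.$$
Theorem~\ref{general} applies to $D^+$. By \eqref{FL} and \eqref{packet}, for large $|X|$,
$$D^+(\varphi_X)\approx\jp v^\gamma\phi_b(a(X)),\qquad\|\LL_L^{s/2}\varphi_X\|^2\approx\jp v^{s\kappa}a(X)^s .$$
Take $X=(te_1,t^je_2)$ with $j\in\{0,1\}$ and $t\to\infty$. Then $a(X)\approx t^{2+2j}$ and $D^-(\varphi_X)$ is negligible. So (iii) gives
$$\phi_b(\lambda)\approx\lambda^{s+(s\kappa-\gamma)/(2+2j)},\qquad\lambda\ge1,$$
for both values of $j$. This forces $s\kappa=\gamma$ and $\phi_b(\lambda)\approx\lambda^s$.

Finally take $X=(0,te_1)$, for which $\|\LL_L^{s/2}\varphi_X\|^2\approx t^{2s}$. Now $G_X(y)=\sqrt2\,\mu^{1/2}(y)\,c_\rho(y/|y|)$, where $c_\rho(\omega)=\cos(\rho\omega_1)$ and $\rho=tr/2$. For $\rho\ge1$, a direct computation in $L^2(\Sph)$ gives $\|T^{1/2}c_\rho\|\approx\rho$ and $\|Tc_\rho\|\lesssim\rho^2$. H\"older's inequality in the spectral variable reads
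\begin{equation}\label{holder}
\|T^{1/2}G\|^{2-s}\le\|T^{s/2}G\|\,\|TG\|^{1-s},
\end{equation}
and so $\|T^{s/2}c_\rho\|\gtrsim\rho^s$. Consequently
$$D_B(\varphi_X)\gtrsim t^{2s}\int_{2/t}^1r^{\gamma+2s+d-1}dr .$$
By (iii) the integral stays bounded as $t\to\infty$, which means that $\gamma>-d-2s$. \qed

\subsection{Proof of Theorem~\ref{eigen}}
The argument is in the spirit of the Berezin--Lieb inequalities. Let $S$ be $S_B$ or $S_L^s$, and let $m=\jp v^\gamma a^s$. In both cases $\|S^{1/2}f\|\approx\|f\|_{\sqrt m}$. Let $E_\lambda$ be the spectral projection of $S$ on $[0,\lambda]$, and set $V(\lambda)=|\{m\le\lambda\}|$.

If $f$ is a unit vector in the range of $E_\lambda$, then $\int m|Wf|^2\lesssim\lambda$. So at least half of the mass of $|Wf|^2$ lies in $\{m\le C\lambda\}$. For an orthonormal family, $\sum_j|Wf_j|^2\le(2\pi)^{-d}$ by Bessel's inequality. Hence $\operatorname{rank}E_\lambda\lesssim V(C\lambda)$.

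Conversely, if $m(X)\le\lambda/C$ with $C$ large, then $(S\varphi_X,\varphi_X)\le\lambda/2$, and so $\|E_\lambda\varphi_X\|^2\ge1/2$. Hence
$$\operatorname{rank}E_\lambda=(2\pi)^{-d}\int\|E_\lambda\varphi_X\|^2dX\gtrsim V(\lambda/C).$$

For fixed $v$, the set $\{\xi:m\le\lambda\}$ is an ellipsoid whose volume is a constant times
$$\jp v^{1-d}\Big((\lambda\jp v^{-\gamma})^{1/s}-1-\frac{|v|^2}4\Big)_+^{d/2}.$$
For large $\lambda$ it follows that
$$V(\lambda)\approx\lambda^{d/(2s)}\int_1^{\lambda^{1/(\gamma+2s)}}t^{-\gamma d/(2s)}dt .$$
In the three cases of the theorem this is comparable to $\lambda^{d/(2s)}$, $\lambda^{d/(2s)}\log\lambda$ and $\lambda^{(d+1)/(\gamma+2s)}$, respectively. Inverting these functions gives the result, since the $d+2$ eigenvalues coming from $\NN$ do not affect it. \qed

\subsection{Proof of Theorem~\ref{coercive}}
The profile is $r^\gamma\phi_b(\lambda)$. Since $\phi_b$ is non-decreasing and $\gamma>-d$, conditions \eqref{H1} and \eqref{H2} hold with $R=1$ and with $K,N$ depending only on $d$ and $\gamma$. The weight is $m\approx\jp v^\gamma\phi_b(a)$.

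Let $\alpha\in\{\frac12,1\}$ and $F=\phi_b^\alpha$. The temperance constant of $F(a)$ does not depend on $b$. We apply \eqref{FL} to $\LL_B$, then \eqref{mult}, and then Theorem~\ref{general}(c) to $\LL_M$. This gives
$$\|\LL_B^\alpha f\|\approx\|g\|_{\jp v^{\alpha\gamma}F(a)}\approx\|\jp v^{\alpha\gamma}g\|_{F(a)}\approx\|F(\LL_M+\PP)\jp v^{\alpha\gamma}g\| .$$
By \eqref{LM}, the operator $\LL_M+\PP$ is a function of the commuting pair $\HH,\Delta_{\Sph}$, and it is comparable to $\HH-\Delta_{\Sph}$. Since $F(\lambda+\lambda')\approx F(\lambda)+F(\lambda')$ with absolute constants, the two estimates follow.

If $\gamma=0$, then $\LL_B$ is also a function of this pair (Section~\ref{maxw}). The first estimate, applied to the joint eigenfunctions, compares its eigenvalues with those of $\phi_b(\LL_M)$. We let $A$ be their ratio on $\NN^\perp$ and the identity on $\NN$. \qed

\subsection{Proof of Theorem~\ref{best}}
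Let $Z=4\Psi(r)T$. By Proposition~\ref{lift}, $D_L(f)=\|Z^{1/2}Jf\|^2$ and $D_B(f)=\|Z^{s/2}Jf\|^2$.

\subsubsection{The upper bound}
The operator $J_0=J(1-\PP)$ is a contraction, and $\|Z^{1/2}J_0g\|=\|\LL_L^{1/2}g\|$ for $g\in\Sch$. Therefore
$$\Big(\frac{tZ}{1+tZ}J_0f,J_0f\Big)\le\inf_{g\in\Sch}\big(\|J_0(f-g)\|^2+t\|Z^{1/2}J_0g\|^2\big)\le\Big(\frac{t\LL_L}{1+t\LL_L}f,f\Big).$$
Integration against $t^{-1-s}dt$ gives $D_B(f)\le\|\LL_L^{s/2}f\|^2$. This is the usual proof of Heinz's inequality.

For sharpness, take $X=(te_1,te_2)$ with $t\to\infty$, and set $z_t=t^{4+\gamma/s}$. In the notation of \eqref{Tg} we have
$$4Tg=\big(t^4+O(t^3\jp w^2)\big)g,\qquad r=t+O(|w|).$$
By dominated convergence, $\|\one_{r\ge1}(Z-z_t)G_X\|=o(z_t)$. The region $r<1$ makes an exponentially small contribution to $\|G_X\|$ and to $\|Z^{1/2}G_X\|$, and $\|G_X\|\to1$. Hence $D_L(\varphi_X)/z_t\to1$, and the spectral measure of $Z/z_t$ in the state $G_X$ converges weakly to the Dirac mass at $1$. It follows that $\liminf D_B(\varphi_X)/z_t^s\ge1$. On the other hand, $\|\LL_L^{s/2}\varphi_X\|^2\le D_L(\varphi_X)^s$ by Jensen's inequality. So the constant $1$ is optimal.

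\subsubsection{The lower bound for Maxwellian molecules}
Let $\gamma=0$. It suffices to consider a unit vector $f\perp\NN$ in one of the joint eigenspaces $\mathcal E_{n,l}$ of Section~\ref{maxw}. Set
$$w_k=\|\pi_kJf\|^2,\qquad \sigma_\alpha=\sum_kw_k(4\tau_k)^\alpha .$$
The eigenvalues of $\LL_M$ and $\LL_B$ on $f$ are $\sigma_1$ and $\sigma_s$. As in \eqref{holder}, we have $\sigma_s\ge\sigma_1^{2-s}\sigma_2^{s-1}$. So it is enough to prove that
\begin{equation}\label{second}
\sigma_2\le\frac{2d}{d-1}\,\sigma_1^2 .
\end{equation}

If $n=2$, then $l=2$ and $w_0=w_2=\frac12$, as one sees on $v_1v_2\mu^{1/2}$. Thus $\sigma_2=2\sigma_1^2$.

Let $n\ge3$, and write $\delta=d-1$, $\tau=\tau_l$ and $t=\sin^2(\theta/2)$. Formula \eqref{bob} reads
$$\sum_kw_kP_k(1-2t)=(1-t)^{n/2}P_l(\sqrt{1-t})+t^{n/2}P_l(\sqrt t).$$
The last term is $et^2+O(t^3)$, where $e=P_l'(0)$ if $n=3$, $e=P_l(0)$ if $n=4$, and $e=0$ if $n\ge5$. In every case $e\le1$, because $P_1'(0)=1$, $P_3'(0)<0$ and $|P_l|\le1$. The Legendre equation gives
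$$P_k'(1)=\frac{\tau_k}\delta,\qquad P_k''(1)=\frac{\tau_k(\tau_k-\delta)}{\delta(\delta+2)} .$$
Comparing the coefficients of $t$ and $t^2$, we find $\sigma_1=\delta n+\tau$ and
$$\sigma_2=\delta(\delta+2)n^2+2(\delta+2)n\tau+\tau^2+2\delta(\delta-2)n+2(\delta-1)\tau+8\delta(\delta+2)e .$$
Hence $\frac{2d}{d-1}\sigma_1^2-\sigma_2=\Theta(n,\tau)-8\delta(\delta+2)e$, where
$$\Theta(n,\tau)=\delta^2n^2+2\delta n\tau+\frac{\delta+2}\delta\tau^2-2\delta(\delta-2)n-2(\delta-1)\tau .$$
The function $\Theta$ is increasing in $n\ge1$ and in $\tau\ge0$, and
$$\Theta(3,\delta)=\Theta(4,0)=8\delta(\delta+2).$$
When $n=3$, $l$ is odd and so $\tau\ge\delta$. This proves \eqref{second}.

For the heat flux, $(n,l)=(3,1)$ and \eqref{second} is an equality. H\"older's inequality is an equality too, since only $w_0$ and $w_2$ are non-zero. \qed

\section{Miscellanea}

\subsection{Wave packets}\label{wave}
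The following facts are standard; see \cite[Chapter 11]{Gro}, where $H(M)$ is called $M^2_M$. The map $W$ is an isometry, $\Pi=WW^*$ has kernel $(2\pi)^{-d}(\varphi_Y,\varphi_X)$, and
\begin{equation}\label{overlap}
|(\varphi_Y,\varphi_X)|\le e^{-|X-Y|^2/8}.
\end{equation}
Let $\mathscr R$ be the space of functions $U$ with $\jp X^nU\in L^2$ for all $n$. Then $W\Sch\subset\mathscr R$ and $W^*\mathscr R\subset\Sch$, and $\Sch$ is dense in each Hilbert space $H(M)$.

Let $M$ and $M'$ be temperate. If an integral operator $\mathcal K$ has a kernel bounded by $C_nM'(Y)\jp{X-Y}^{-n}$ for every $n$, then Schur's test gives
\begin{equation}\label{schur}
\|M\mathcal KU\|\lesssim\|MM'U\| .
\end{equation}
This applies to $\Pi$ with $M'=1$. After integration by parts it also applies to $W\jp v^{\pm\ell}W^*$ with $M'=\jp v^{\pm\ell}$, whence
\begin{equation}\label{mult}
\|\jp v^\ell f\|_M\approx\|f\|_{\jp v^\ell M},\qquad\ell\in\R .
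\end{equation}
Since $\NN$ consists of polynomials times $\varphi_0$, we have
\begin{equation}\label{proj}
|(\PP\varphi_Y,\varphi_X)|\lesssim e^{-(|X|^2+|Y|^2)/9}.
\end{equation}
From \eqref{overlap} and \eqref{proj} we get
\begin{equation}\label{packet}
\|\varphi_X\|_M\approx M(X)\ \text{ for all }X,\qquad\|(1-\PP)\varphi_X\|_M\approx M(X)\ \text{ for large }|X| .
\end{equation}
Finally, the Weyl symbol of $W^*aW$ is the convolution of $a$ with the centred Gaussian of variance $1$ in $v$ and $1/4$ in $\xi$. The Weyl symbol of $-\Delta_{\Sph}$ is $|v\wedge\xi|^2-d(d-1)/4$. It follows that
\begin{equation}\label{wick}
\|f\|^2_{\sqrt a}=\Big(\Big(d\,\HH-\Delta_{\Sph}+1+\frac{d^2}2\Big)f,f\Big).
\end{equation}

\subsection{An inversion lemma}
The next statement is a variant of Jaffard's theorem on the inverse of an almost diagonal matrix \cite{Jaf}. We prove it by the method of Combes and Thomas \cite{CT}.

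\begin{lemma}\label{inverse}
Let $m$ be temperate, and let $S:\Sch\to\Sch$ be a symmetric operator such that
$$|(S\varphi_Y,\varphi_X)|\lesssim\sqrt{m(X)m(Y)}\,e^{-|X-Y|},\qquad(Sf,f)\gtrsim\|f\|^2_{\sqrt m}.$$
Then $S$ is a bijection of $\Sch$, and $\|Sf\|_M\approx\|f\|_{Mm}$ for every temperate $M$. The constants depend only on $d$, on the constants in the hypotheses, and on the temperance constants.
\end{lemma}

\begin{proof}
The bound $\|Sf\|_M\lesssim\|f\|_{Mm}$ follows from \eqref{schur}. On $\mathscr R$ consider
$$\widetilde S=WSW^*+(1-\Pi)m(1-\Pi),\qquad E=m^{-1/2}\widetilde Sm^{-1/2}.$$
We have
$$(\widetilde SU,U)\gtrsim\|\sqrt m\,\Pi U\|^2+\|\sqrt m(1-\Pi)U\|^2\ge\tfrac12\|\sqrt m\,U\|^2 .$$
Also $E=1+Z$, where $Z$ has a kernel with $|Z(X,Y)|\lesssim e^{-|X-Y|}$. Thus $E$ is bounded on $L^2(\R^{2d})$ and $E\ge c>0$.

Let $\psi$ be real, bounded and $1$-Lipschitz. Schur's test gives $\|e^{\eps\psi}Ee^{-\eps\psi}-E\|\lesssim\eps$ for $0<\eps\le1/2$. So there is a fixed $\eps>0$ such that $\|e^{\eps\psi}E^{-1}e^{-\eps\psi}\|\le2/c$ for all such $\psi$. Now $E^{-1}=1-Z+ZE^{-1}Z$, and the kernel of the last term at $(X,Y)$ is at most
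$$\frac2c\,\|e^{-\eps\psi}Z(X,\cdot)\|\,\|e^{\eps\psi}Z(\cdot,Y)\|\lesssim e^{-\eps(\psi(X)-\psi(Y))}.$$
The choice $\psi=\min(|\cdot-Y|,|X-Y|)$ shows that the kernel of $E^{-1}-1$ decays exponentially. By \eqref{schur}, $\widetilde S$ is a bijection of $\mathscr R$ and $\|Mm\widetilde S^{-1}U\|\lesssim\|MU\|$.

Since $\widetilde SW=WS$ and $W^*\widetilde S=SW^*$, the operator $W^*\widetilde S^{-1}W$ is a two-sided inverse of $S$ on $\Sch$. It is bounded from $H(M)$ to $H(Mm)$.
\end{proof}

\subsection{The Legendre polynomials}

\begin{lemma}\label{leg}
For $d\ge3$, $k\ge1$ and $0\le\theta\le\pi/2$, we have $1-P_k(\cos\theta)\approx\min(1,k^2\theta^2)$, with constants depending only on $d$.
\end{lemma}

\begin{proof}
The function $P_k(\cos\theta)$ is an even trigonometric polynomial of degree $k$, bounded by $1$. Bernstein's inequality gives the upper bound. For the lower bound we use Laplace's formula \cite{Mul},
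$$P_k(\cos\theta)=\int_{-1}^1(\cos\theta+it\sin\theta)^kd\nu(t),$$
where $\nu$ is the probability measure proportional to $(1-t^2)^{(d-4)/2}dt$. If $\theta\ge\pi/4$, then
$$|P_k(\cos\theta)|\le\int\Big(\frac{1+t^2}2\Big)^{1/2}d\nu(t)<1 .$$
If $\theta\le\pi/4$, write $\cos\theta+it\sin\theta=\rho e^{i\alpha}$, with $\rho\le1$ and $\alpha=\arctan(t\tan\theta)$. Then $1-\rho^k\cos k\alpha\ge\frac12(1-\cos k\alpha)$. As $t$ runs over $[0,\frac12]$, $\alpha$ runs over an interval $[0,\alpha_0]$ with $\alpha_0\approx\theta$, and $d\alpha/dt\approx\theta$. Hence
$$1-P_k(\cos\theta)\gtrsim\frac1{\alpha_0}\int_0^{\alpha_0}(1-\cos k\alpha)\,d\alpha=1-\frac{\sin k\alpha_0}{k\alpha_0}\approx\min(1,k^2\theta^2).$$
\end{proof}

\subsection{Maxwellian molecules}\label{maxw}
For $n-l\in\{0,2,4,\dots\}$, let $\mathcal E_{n,l}$ be the joint eigenspace on which $\HH=n+\frac d2$ and $-\Delta_{\Sph}=\tau_l$. Then $\NN=\mathcal E_{0,0}\oplus\mathcal E_{1,1}\oplus\mathcal E_{2,0}$. By \cite[Proposition 2.1]{LMPX}, in every dimension,
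\begin{equation}\label{LM}
\LL_M=4d\ \text{ on }\mathcal E_{2,2},\qquad\LL_M=(d-1)n+\tau_l\ \text{ on }\mathcal E_{n,l}\text{ for }n\ge3 .
\end{equation}
Let $M_\theta=\sum_kP_k(\cos\theta)\pi_k$ be the mean over the directions at angle $\theta$ from $y$. For $f\in\mathcal E_{n,l}$, the formula of Wang Chang, Uhlenbeck and Bobylev \cite{Bob} states that
\begin{equation}\label{bob}
J^*M_\theta Jf=\Big(\cos^n\tfrac\theta2\;P_l\big(\cos\tfrac\theta2\big)+\sin^n\tfrac\theta2\;P_l\big(\sin\tfrac\theta2\big)\Big)f .
\end{equation}
Here is a proof in dimension $d$. Let $e_\eta=e^{\eta\cdot v-|\eta|^2/2}\mu^{1/2}$ for $\eta\in\R^d$. The transform $\tilde f(\eta)=(f,e_\eta)$ is injective, and for $f\in\mathcal E_{n,l}$ it equals $|\eta|^nY(\eta/|\eta|)$, with $Y$ a spherical harmonic of degree $l$. We have
$$e_\eta\otimes e_{\eta'}=e_{(\eta+\eta')/\sqrt2}(x)\,e_{(\eta-\eta')/\sqrt2}(y),$$
and on $e_\eta(y)$ the mean $M_\theta$ may be taken in $\eta$ instead of $y$. Hence $M_\theta(e_\eta\otimes e_0)$ is the mean of $e_{\eta_+}\otimes e_{\eta_-}$, where $\eta_\pm=(\eta\pm|\eta|\sigma)/2$ and $\sigma$ makes the angle $\theta$ with $\eta$. So $(J^*M_\theta Jf,e_\eta)$ is the mean of $\tilde f(\eta_+)+\tilde f(\eta_-)$. The vectors $\eta_+$ and $\eta_-$ have lengths $|\eta|\cos\frac\theta2$ and $|\eta|\sin\frac\theta2$, and they make the angles $\frac\theta2$ and $\frac{\pi-\theta}2$ with $\eta$. The Funk--Hecke formula now gives \eqref{bob}.

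In particular, when $\gamma=0$, the operator $\LL_B=\int b\,J^*(1-M_\theta)J\,d\sigma$ is scalar on each $\mathcal E_{n,l}$.

Formula \eqref{bob} also explains condition \eqref{res}. For $d=2$, $n=l$ and $\theta=4\pi/l$, the eigenvalue in \eqref{bob} tends to $1$ as $l\to\infty$, whereas $\min(1,\theta^2\tau_l)=1$. Kernels concentrated near this angle show that, in the plane, the constants of Theorem~\ref{coercive} cannot be independent of $b$.

\end{document}
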